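\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dff}{\mathrm{D}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\dsp}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}}

\title[Poisson-Nernst-Planck-type system at arbitrary coupling]{Convergence to equilibrium at arbitrary coupling in a Poisson-Nernst-Planck-type system with nonlinear diffusion}
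\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B40; Secondary: 35K45, 35K65, 35Q60, 03C64}
\keywords{Poisson-Nernst-Planck model, degenerate diffusion, continuum of steady states, Young integral, o-minimality}

\begin{document}

\begin{abstract}
For the three-dimensional Poisson-Nernst-Planck system with quadratic diffusion and uniformly convex confinement, Zinsl (2016) proved convergence to the energy minimizer when the electric coupling is weak. We study the long-time behaviour for every coupling strength. The steady states may then form a continuum, even for quadratic potentials, so the minimizer need not attract all solutions. Nevertheless, for sufficiently smooth potentials, every weak solution with bounded and compactly supported initial data converges uniformly to a single steady state. No symmetry, analyticity or nondegeneracy is assumed. The proof bounds a multiscale quadratic variation of the trajectory by the dissipated energy. It relies on an estimate for the number of droplets of an almost stationary state.
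\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the system
\begin{align}
\partial_t u &= \dv(u\dff(2u+U+\eps \psi)),\label{eq:u}\\
\partial_t v &= \dv(v\dff(2v+V-\eps \psi)),\label{eq:v}\\
\psi&=\G\ast(u-v),\qquad \G(x)=\tfrac1{4\pi|x|},\label{eq:psi}
\end{align}
for two probability densities $u(t),v(t)$ on $\R^3$. The coupling strength $\eps>0$ is \emph{arbitrary}. The external potentials are assumed to satisfy
\begin{align}\label{eq:UV}
U,V\in C^9(\R^3),\qquad \lambda_0\one\le \dff^2U\le\lambda_1\one,\qquad \lambda_0\one\le \dff^2V\le\lambda_1\one
\end{align}
for some $\lambda_1\ge\lambda_0>0$. Formally, \eqref{eq:u}--\eqref{eq:psi} is the gradient flow of
\begin{align*}
\ent(u,v)=\int_{\R^3}\Big(u^2+v^2+uU+vV+\frac\eps2|\dff\psi|^2\Big)\dd x
\end{align*}
in the product $\mathbf d$ of two $L^2$-Wasserstein distances.

Our initial data are bounded probability densities with compact support. A \emph{weak solution} is a narrowly continuous curve of pairs of probability densities which starts from such data, solves the system in the sense of distributions, and satisfies
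\begin{align*}
u,v\in L^\infty((0,T)\times\R^3)\cap L^2(0,T;W^{1,2})\qquad\text{for all }T>0.
\end{align*}
Weak solutions were constructed with the minimizing movement scheme by Kinderlehrer, Monsaingeon and Xu \cite[Thm.~2]{kmx}; their normalization $\eps=1$ is obtained by rescaling. A \emph{steady state} is a pair of continuous, compactly supported probability densities for which the fluxes in \eqref{eq:u} and \eqref{eq:v} vanish.

Zinsl \cite{zinsl} showed that $\ent$ has a unique minimizer for every $\eps>0$, and that solutions converge to it exponentially if $\eps$ lies below a threshold depending on $U$ and $V$. We ask what happens beyond this threshold. Our first result is an example which shows that one can no longer expect convergence to the minimizer.

\begin{theorem}[Non-uniqueness of steady states]\label{thm:stat}
For every $\eps>0$ there are $a\in\R^3$ and $\Lambda>0$ such that the following holds for $U=|x-a|^2$ and $V=\Lambda|x|^2$. For every sufficiently small $M>0$, system \eqref{eq:u}--\eqref{eq:psi} has a Lipschitz continuous steady state with $\int_{\ball_1(0)}u\dd x=M$.
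\end{theorem}

The dissipation of energy forces a solution to approach the \emph{set} of steady states. When this set is a continuum, the solution might still drift along it forever. Our main result excludes this.

\begin{theorem}[Convergence to equilibrium]\label{thm:conv}
Let $\eps>0$ be arbitrary, assume \eqref{eq:UV}, and let $(u,v)$ be a weak solution. Then there is a steady state $(u_\infty,v_\infty)$ such that
\begin{align*}
u(t)\to u_\infty\quad\text{and}\quad v(t)\to v_\infty\qquad\text{as }t\to\infty,
\end{align*}
uniformly on $\R^3$ and in the Wasserstein distance. Moreover, there is $C>0$ such that for all $t\ge3$,
\begin{align}\label{eq:main}
\|u(t)-u_\infty\|_{L^{3/2}}^2+\|v(t)-v_\infty\|_{L^{3/2}}^2\le C\big(\ent(u(t-2),v(t-2))-\ent(u_\infty,v_\infty)\big).
\end{align}
\end{theorem}

The system describes two oppositely charged species in external traps. For linear diffusion, steady states are positive and unique, and convergence follows from logarithmic Sobolev inequalities \cite{amt,bd}. For degenerate diffusion, convergence has been proved when the coupling fades as $t\to\infty$ \cite{bdm}, when it is weak \cite{zinsl}, and in one-dimensional settings \cite{dw}. To our knowledge, Theorem \ref{thm:conv} is the first convergence result for \eqref{eq:u}--\eqref{eq:psi} that restricts neither the coupling nor the relation between $U$ and $V$.

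Its closest predecessor is the theorem of Bertsch and Hilhorst \cite{bh} on one porous medium equation in a \emph{given} potential, where the steady states also form a continuum and solutions stabilize. That equation has a comparison principle and is an $L^1$ contraction. Neither tool is available for the coupled system. For nonlocal equations with degenerate diffusion, energy methods show that limit points are stationary, see e.g.\ \cite{cg}. The usual way to prove that there is only one limit point is the \L ojasiewicz-Simon inequality \cite{simon}. It requires analyticity, which fails here because of the free boundaries, even if $U$ and $V$ are polynomials.

We describe the method. In an almost stationary state, each density consists of droplets, and on each droplet the chemical potential is almost a constant, its \emph{level}. Droplets with nearly equal levels exchange mass at little cost in energy. The exchange alters the field, which shifts the other levels and opens new channels. An oscillating field could thus move mass through a chain of small droplets, like a ratchet. We measure the effect of such oscillations on a time interval $J$ by a quantity $\A(J)$, which sums the quadratic variation of the trajectory over all amplitudes, and we prove that $\A(J)$ is bounded by the energy dissipated during $J$. There are three ingredients.
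\begin{enumerate}[(i)]
\item An almost stationary state has at most $C\delta^{-\theta}$ droplets of height at least $\delta$, with $\theta<1/4$. Its potential is too rough for Yomdin's quantitative Sard theorem \cite{yomdin} to give this. We follow his idea of local approximation, but we replace polynomials by Newton potentials of semialgebraic densities.
\item A family of auxiliary entropies is conserved up to errors of size $\A(J)$. This follows from Young's point-removal argument \cite{young}. Together with (i), it bounds increments of the densities by $\sqrt{\A(J)}$ in $L^q$. The inequality $\theta<1/4$ yields $q>3/2$, which is needed to control $\psi$ in $L^\infty$.
\item At most amplitudes, almost any two levels are either very close or far apart. At those amplitudes, the positivity of the Coulomb energy shows that the state can hardly move. The other amplitudes are handled by a finite induction.
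\end{enumerate}
Bounds for displacement in terms of dissipation have a finite-dimensional forerunner in the theory of products of projections, see Kirchheim, Kopeck\'a and M\"uller \cite{kkm}.

Theorem \ref{thm:conv} gives no rate in time; \eqref{eq:main} only transfers a rate from the energy to the densities. We also need smoother potentials and more restrictive initial data than \cite{zinsl}, and we do not know whether $U,V\in C^2$ would suffice.

Section \ref{sec:pre} contains a priori bounds and facts on tame functions. In Section \ref{sec:stat} we prove Theorem \ref{thm:stat} and establish (i). Section \ref{sec:aux} deals with (ii), and Section \ref{sec:conv} with (iii) and the proof of Theorem \ref{thm:conv}.

\section{Preliminaries}\label{sec:pre}
We fix a weak solution. Constants $C,c>0$ may depend on it, but not on time. We write $s\wedge s'=\min(s,s')$ and $s_\pm=\max(\pm s,0)$. A \emph{dyadic} number is an integer power of $2$.

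\subsection{A priori bounds}
\begin{proposition}[Uniform regularity]\label{prop:reg}
The densities $u(t),v(t)$ are uniformly bounded and supported in a fixed ball. For some $\alpha\in(0,1)$, they are bounded in $C^{0,\alpha}$, and $\psi(t)$ is bounded in $C^{2,\alpha}$, uniformly for $t\ge1$.
\end{proposition}

\begin{proof}
We use the Moser-Alikakos iteration \cite{alikakos}. Let $y_q=\int(u^q+v^q)$ for $q\ge1$. For $q\ge2$, the electric drift contributes $-\eps(q-1)\int(u^q-v^q)(u-v)\le0$ to $\dot y_q$. Let $f$ be the pair $((u^{q/2}-1)_+,(v^{q/2}-1)_+)$. Then $y_q\le4\|f\|_{L^2}^2+8$, and Nash's inequality gives
\begin{align*}
\dot y_q+y_q\le-\|\dff f\|_{L^2}^2+Cq(\|f\|_{L^2}^2+1)\le Cq^{5/2}(1+y_{q/2})^2 .
\end{align*}
Iteration over $q=2^j$ bounds $u$ and $v$, and hence $\dff\psi$ and $\Delta\psi$.

Now let $w=(L-|x|)_+$, with $L$ so large that $u(0)\le w$. By Kato's inequality,
\begin{align*}
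\frac{\dd}{\dd t}\int(u-w)_+\le\int_{\{0<w<u\}}\dv\big(w\dff(2w+U+\eps\psi)\big)\le\int_{\{0<w<u\}}(C-\lambda_0|x|),
\end{align*}
with $C$ independent of $L$. On this set $|x|\ge L-\sup u$. So $u(t)\le w$ for all $t$ if $L$ is large, and the same holds for $v$.

Finally, by \cite[Thm.~A]{hz}, a bounded nonnegative weak solution of $\partial_tu=\Delta u^2+\dv(ub)$ with bounded $b$ in a unit cylinder is H\"older continuous in the half cylinder, with constants depending only on these bounds. Schauder's estimate gives the claim on $\psi$.
\end{proof}

It is convenient to treat both species as one. Take a closed cube containing the $1$-neighbourhood of all supports, and let $X$ be the disjoint union of two copies of it. On $X$ we consider the functions
\begin{align*}
\rho=(u,v),\qquad W=(W_u,W_v)=(U+\eps\psi,V-\eps\psi),\qquad\mu=2\rho+W.
\end{align*}
From now on, integrals and norms $\|\cdot\|_q$ refer to $X$ unless stated otherwise. For $\sigma=(\sigma^1,\sigma^2)$ put $K\sigma=(\phi,-\phi)$ with $\phi=\eps\G\ast(\sigma^1-\sigma^2)$. Then $W=(U,V)+K\rho$, and
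\begin{align}\label{eq:K}
\int\sigma K\sigma\ge0,\qquad\|K\sigma\|_6\le C\|\sigma\|_{6/5},\qquad\|K\sigma\|_\infty\le C_q\|\sigma\|_q\quad(q>\tfrac32).
\end{align}
The system reads $\partial_t\rho=\dv(\rho\dff\mu)$. Since $\rho\in L^2(0,T;W^{1,2})$ and $\partial_t\rho\in L^2(0,T;W^{-1,2})$, we may test it with Lipschitz functions of $\mu$ and use the chain rule. In particular,
\begin{align}\label{eq:dsp}
-\frac{\dd}{\dd t}\ent(\rho)=\dsp:=\int\rho|\dff\mu|^2,\qquad\|\partial_tW\|_2^2\le C\dsp .
\end{align}

\subsection{Sampling in time}
For each integer $n\ge1$ choose $t_n\in[n,n+1)$ with $\rho(t_n)\in W^{1,2}$ and $\dsp(t_n)\le\int_n^{n+1}\dsp\dd t$. We write $\rho_n,W_n,\mu_n,\dsp_n$ for the values at $t_n$, and we put
\begin{align*}
e_n:=\int_n^{n+2}\dsp\dd t\ \ge\dsp_n .
\end{align*}

\begin{lemma}[One time step]\label{lem:step}
For $t\in[t_n,t_{n+1}]$ one has $\|\rho(t)-\rho_n\|_2^2\le Ce_n$.
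\end{lemma}

\begin{proof}
Let $\tilde\rho=\frac12(\rho(t)+\rho_n)$. Since $\ent$ is quadratic and nonincreasing in time,
\begin{align*}
\tfrac12\|\rho(t)-\rho_n\|_2^2\le\ent(\rho(t))+\ent(\rho_n)-2\ent(\tilde\rho)\le2(\ent(\rho_n)-\ent(\tilde\rho)).
\end{align*}
The functional $\varrho\mapsto\int(\varrho^2+W_n\varrho)$ is $(-C)$-geodesically convex, and its slope at $\rho_n$ is $\sqrt{\dsp_n}$, see \cite[Sects.~9.3 and 10.4]{ags}. Together with the first inequality in \eqref{eq:K}, this gives
\begin{align*}
\ent(\rho_n)-\ent(\tilde\rho)\le\int\big(\rho_n^2-\tilde\rho^2+W_n(\rho_n-\tilde\rho)\big)\le\sqrt{\dsp_n}\,\mathbf d(\tilde\rho,\rho_n)+C\mathbf d(\tilde\rho,\rho_n)^2 .
\end{align*}
By the Benamou-Brenier formula, $\mathbf d(\tilde\rho,\rho_n)^2\le\mathbf d(\rho(t),\rho_n)^2\le2e_n$.
\end{proof}

\subsection{Tame functions}
A function is \emph{constructible} if it is a finite sum of finite products of globally subanalytic functions and logarithms of positive globally subanalytic functions. Semialgebraic functions are constructible.

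\begin{theorem}[Stability under integration {\cite{cm}}]\label{thm:cm}
If $f(x,y)$ is constructible and $f(x,\cdot)$ is integrable for every $x$, then $x\mapsto\int f(x,y)\dd y$ is constructible.
\end{theorem}

We say that a constructible (or semialgebraic) function has \emph{bounded complexity} if it is obtained from one fixed constructible (or semialgebraic) function by specifying real parameters. The same terminology is used for sets. Constructible functions are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{dmm}. We need the following consequences of cell decomposition \cite[Ch.~3]{vdd}. The members of a definable family of sets have boundedly many connected components, and these are path-connected. For a semialgebraic family, the components are semialgebraic of bounded complexity.

\begin{lemma}[Descending paths]\label{lem:tame}
Let $f$ be a continuous constructible function of bounded complexity on a closed ball. Let $Z_f$ consist of one point from each component of its set of local minimizers. Then $\#Z_f\le C$, and every point $x$ of the ball can be joined to $Z_f$ by a path in $\{f\le f(x)\}$.
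\end{lemma}

\begin{proof}
The sets of local minimizers form a definable family, so $\#Z_f\le C$. There are only countably many local minimum values, so $f$ is constant on each component of that set. The compact set $\{f\le f(x)\}$ has finitely many components. Hence a minimizer of $f$ on the component of $x$ is a local minimizer on the ball.
\end{proof}

\section{The equilibrium states}\label{sec:stat}
We first construct the example, and then study the geometry of states with small dissipation.

\subsection{Non-uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:stat}]
Write $\ball_s=\ball_s(0)$. Let $|a|\ge3$, $\Lambda\ge1$ and $0<M<\frac12$. We minimize $\ent$ among the pairs of probability densities $(u_1+u_2,v)$ such that
\begin{align*}
0\le u_1\le\one_{\ball_1},\qquad\int_{\R^3}u_1=M,\qquad u_2=0\text{ in }\ball_2,\qquad v=0\text{ outside }\ball_1 .
\end{align*}
A minimizer exists by the direct method, and its potential $\psi$ is bounded and continuous. With multipliers $c_1,c_2,c_3$, the Euler-Lagrange equations are
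\begin{align*}
u_1=1\wedge\tfrac12(c_1-W_u)_+\ \text{ and }\ v=\tfrac12(c_3-W_v)_+\ \text{ in }\ball_1,\qquad u_2=\tfrac12(c_2-W_u)_+\ \text{ outside }\ball_2 .
\end{align*}
We show that the constraints on the supports and on the height of $u_1$ are inactive.

Outside $\ball_2$ we have $W_u=U+\eps\G\ast u_2+O(1)$, uniformly in $a,\Lambda,M$. Integrating $2u_2\ge c_2-W_u$ over $\ball_1(a)$ gives $c_2\le C$. So $u_2\le C$, and $u_2$ is supported in $\ball_C(a)$, where $C$ depends only on $\eps$. We fix $a$ with $|a|=C+3$.

In $\ball_1$ we have $W_v=\Lambda|x|^2+\eps\G\ast v+O(1)$. Integrating $2v\ge c_3-W_v$ over $\ball_s$ with $s=\Lambda^{-1/5}$ gives $c_3\le C\Lambda^{3/5}$. So $v\le C\Lambda^{3/5}$, and $v$ is supported in $\ball_{Cs}$. For large $\Lambda$ it follows that $W_u(0)\le C-c\Lambda^{1/5}$, whereas $W_u\ge-C$ on $\ball_1\setminus\ball_{1/2}$. We fix $\Lambda$ so large that $Cs<\frac14$ and $W_u\ge W_u(0)+1$ on $\ball_1\setminus\ball_{1/2}$.

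Now $W_u$ is Lipschitz on $\ball_1$, uniformly in $M$. Hence $c_1-\inf_{\ball_1}W_u\to0$ as $M\to0$. For small $M$, therefore, $u_1<1$ and $u_1=0$ outside $\ball_{1/2}$. Then $u=u_1+u_2$ and $v$ are Lipschitz on $\R^3$, and $2u+W_u$ and $2v+W_v$ are locally constant on $\{u>0\}$ and $\{v>0\}$, respectively. So both fluxes vanish.
\end{proof}

\subsection{Shallow regions}
We return to our solution. In the rest of this section we work at one time $t_n$ and omit the index $n$. We have $\Delta W\ge3\lambda_0-\eps\rho$, and $\dff^2W$ is equicontinuous. So there are $\rho_*,\ell_*>0$ with the following property:
\begin{align}\label{eq:dir}
\text{if }\rho(x)\le\rho_*,\text{ then }\partial_i^2W\ge\lambda_0/2\text{ on }\ball_{\ell_*}(x)\text{ for some }i\in\{1,2,3\}.
\end{align}

\begin{lemma}[Shallow regions are thin]\label{lem:thin}
\begin{enumerate}[(a)]
\item For all $\delta,h>0$,
\begin{align*}
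\int_{\{\rho\le\delta\}}\rho\wedge h\le C\big(\sqrt\delta\,h+\dsp/\delta\big).
\end{align*}
\item If $\delta\le\rho_*$ and $B$ is a ball of radius $\ell\le\ell_*/2$, then
\begin{align*}
\|K(\rho\one_{B\cap\{\rho\le\delta\}})\|_\infty\le C\big(\delta^{3/2}\ell+(\dsp/\delta)^{1/3}\big).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial for $\delta>\rho_*$, so let $\delta\le\rho_*$. Put $\phi(s)=(s\wedge h)\one_{s\le\delta}$. Consider a chord $\gamma$ of a ball from \eqref{eq:dir} in direction $i$, and let $\dsp_\gamma=\int_\gamma\rho|\partial_i\mu|^2$. The part of $\gamma$ where $|\partial_iW|\le\sqrt\delta$ has length at most $C\sqrt\delta$. The rest consists of at most two intervals on which $\partial_iW$ has a sign. On each of them, since $W=\mu-2\rho$ and $\phi(\rho)\le\rho$,
\begin{align*}
\sqrt\delta\int\phi(\rho)\le\Big|\int\phi(\rho)\partial_iW\Big|\le2\delta h+\Big(\dsp_\gamma\int\phi(\rho)\Big)^{1/2}.
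\end{align*}
Thus $\int_\gamma\phi(\rho)\le C(\sqrt\delta\,h+\dsp_\gamma/\delta)$ for almost every chord. Integrating over the chords of boundedly many balls proves (a).

For (b), we may assume that $B$ meets $\{\rho\le\delta\}$, so that it lies in a ball from \eqref{eq:dir}. With $h=\delta$, the mass on each chord is at most $C\delta^{3/2}+C(1\wedge\dsp_\gamma/\delta)$. Moreover $\G(x-y)\le|x'-y'|^{-1}$, where the prime denotes the two transversal coordinates. On a disc of radius $\ell$, this kernel has integral at most $C\ell$ and is bounded in $L^{3/2}$. The claim follows from H\"older's inequality.
\end{proof}

\subsection{Counting droplets}
\begin{proposition}[Few levels]\label{prop:levels}
There are $\theta\in(0,\frac14)$ and $A\ge1$ with the following property. For every $\delta\in(0,1]$ there is a nonempty set $S_\delta\subset\R$ such that
\begin{align*}
\#S_\delta\le C\delta^{-\theta},\qquad\int_{\{\rho\ge\delta\}}\dist(\mu,S_\delta)^2\le C\delta^{-A}\dsp .
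\end{align*}
\end{proposition}

\begin{proof}
\step{Reduction to a count}
Let $\tau\in(0,1]$ and let $\Gamma\subset\{\rho\ge\tau\}$ be connected. Consider the cubes of a grid of side $c\tau^{1/\alpha}$ that meet $\Gamma$. On their triples, $\rho\ge\tau/2$ and $\mu$ oscillates by at most $\tau/4$. Any two of these cubes are linked by a chain of at most $C\tau^{-3/\alpha}$ neighbouring ones. Poincar\'e's inequality therefore gives, for a fixed exponent $A_0$ and some constant $c_\Gamma$,
\begin{align}\label{eq:chain}
\int_\Gamma|\mu-c_\Gamma|^2\le C\tau^{-A_0}\dsp,\qquad\sup_\Gamma\mu-\inf_\Gamma\mu\le\tau/2+C\tau^{-A_0}\sqrt\dsp .
\end{align}
A \emph{droplet} is a component of $\{\rho>\delta/2\}$ that meets $\{\rho\ge\delta\}$. By \eqref{eq:chain} with $\tau=\delta/2$, it suffices to show that there are at most $C\delta^{-\theta}$ droplets. By equicontinuity we may assume that $\delta$ is small. We may also assume $\dsp\le\delta^A$, since otherwise $S_\delta=\{0\}$ will do.

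\step{Consequences of small dissipation}
Let $\tau=\delta^4$, and fix a small number $\eta>0$. For large $A$, \eqref{eq:chain} shows that $\mu$ oscillates by at most $\tau$ on connected subsets of $\{\rho\ge\tau\}$. It follows that
\begin{align}\label{eq:lake}
|\mu-\mu(x)|\le\tau\quad\text{on every path from $x$ along which }W\le\mu(x)-4\tau.
\end{align}
Indeed, $\rho(x)\ge2\tau$, and at a first point of the path with $\rho=\tau$ we would have $\mu\le\mu(x)-2\tau$.

By considering the segment from $x$ to $y$ we also obtain $|\rho(x)-\rho(y)|\le C(|x-y|+\tau)$. So the mollification of $\rho$ at scale $\tau$ is uniformly Lipschitz. The remainder is $O(\tau)$ in $L^\infty$ and bounded in $C^{0,\alpha}$, hence $O(\sqrt\tau)$ in $C^{0,\alpha/2}$. By Schauder's estimate,
\begin{align}\label{eq:hess}
|\dff^2W(x)-\dff^2W(y)|\le C(|x-y|^{1-\eta}+\delta^2).
\end{align}

For each droplet, choose a minimizer of $W$ on its closure and call it the \emph{bottom}. At that point $2\rho\ge2\delta-\tau$. So the bottom lies in the droplet and is a critical point of $W$.

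\step{Decomposition of the density}
Let $f$ be a continuous semialgebraic function of bounded complexity on a closed ball $B$. Assume $|W-f|\le\omega$ on $B$, where $\omega\ge\delta$. For $z\in Z_f$ with $\rho(z)\ge2\omega$, let $\Omega_z$ be the component of $\{f\le\mu(z)-2\omega\}$ containing $z$. For the other $z\in Z_f$, put $\Omega_z=\emptyset$. We claim that
\begin{align}\label{eq:dec}
|2\rho-(\mu(z)-W)|\le\tau\ \text{ on }\Omega_z,\qquad\rho<4\omega\ \text{ on }B\setminus\textstyle\bigcup_z\Omega_z .
\end{align}
The first assertion follows from \eqref{eq:lake}. For the second, let $\rho(x)\ge4\omega$ and take the path from $x$ to some $z\in Z_f$ given by Lemma \ref{lem:tame}. Along it, $f\le\mu(x)-7\omega$ and $W\le\mu(x)-6\omega$. By \eqref{eq:lake}, $|\mu(z)-\mu(x)|\le\tau$. Hence $\rho(z)\ge2\omega$ and $x\in\Omega_z$.

\step{A local bound}
Let $B$ be a ball of radius $\ell\in[\delta^{1/5},\delta^{1/10}]$ centred at a bottom. Suppose that on $B$, \emph{both} $W_u$ and $W_v$ are within $\omega$ of continuous semialgebraic functions of bounded complexity, where
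\begin{align}\label{eq:local}
\omega\ge\ell^5,\qquad\omega^{3/2}\ell\le\delta^{1+\eta}.
\end{align}
Let $B_j$ be the concentric ball of radius $\delta^{j\eta}\ell$, taken in both copies of the cube. We claim that $B_2$ contains at most $C$ bottoms.

Call the given pair of approximations $f_0$. Apply \eqref{eq:dec} to both species, and make the sets $\Omega_z$ disjoint. They are semialgebraic of bounded complexity. Suppose that $f_j$ is continuous and constructible of bounded complexity, with $|W-f_j|\le\omega_j$ on $B_j$. Put
\begin{align*}
\tilde\rho_j=\tfrac12\sum_z(\mu(z)-f_j)\one_{\Omega_z\cap B_j}.
\end{align*}
By \eqref{eq:dec} and Lemma \ref{lem:thin}(b),
\begin{align*}
\|K(\rho\one_{B_j}-\tilde\rho_j)\|_\infty\le C(\ell^2\omega_j+\omega^{3/2}\ell+\delta^2).
\end{align*}
On $B_j$, the function $W-K(\rho\one_{B_j})$ is the sum of $(U,V)$ and a bounded harmonic function. On $B_{j+1}$ it therefore agrees, up to $C(\ell^9+\delta^2)$, with a pair $P_j$ of polynomials whose degree depends only on $\eta$. The function $f_{j+1}=P_j+K\tilde\rho_j$ is continuous. By Theorem \ref{thm:cm}, it is constructible of bounded complexity. After two such steps,
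\begin{align*}
|W-f_2|\le C(\ell^4\omega+\omega^{3/2}\ell+\ell^9+\delta^2)\le C\delta^{1+\eta}\le\delta/10\qquad\text{on }B_2 .
\end{align*}
By Lemma \ref{lem:tame}, a bottom $x\in B_2$ is joined to $Z_{f_2}$ by a path on which $W\le W(x)+\delta/5$. By \eqref{eq:lake}, this path stays in the droplet of $x$. Distinct droplets are disjoint, so there are at most $\#Z_{f_2}\le C$ such bottoms.

\step{Classification of the bottoms}
By symmetry we count only the droplets of $u$. Those with $u>\rho_*$ at the bottom contain a ball of fixed radius, so there are at most $C$ of them. By \eqref{eq:dir}, the other bottoms lie on boundedly many uniformly Lipschitz graphs $\{\partial_iW_u=0\}$. Hence, for $s'\le s$, those in a ball of radius $s$ can be covered by $C(s/s')^2$ balls of radius $s'$. Put $\kappa=\delta^{1/16}$. Each of these bottoms $x$ is of at least one of the following types:
\begin{enumerate}[(I)]
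\item $|\dff W_v(x)|\le\kappa$;
\item two eigenvalues of $\dff^2W_u(x)$ have modulus at least $\kappa$;
\item neither (I) nor (II) holds.
\end{enumerate}

\step{Types (I) and (II)}
Let $\ell=\delta^{0.184}$. By \eqref{eq:hess}, on a ball of radius $\ell$ the quadratic Taylor polynomials approximate $W_u$ and $W_v$ with error $\omega=C\ell^{3-\eta}$. Since $0.184\cdot\frac{11}2>1$, condition \eqref{eq:local} holds for small $\eta$. It remains to cover the bottoms by balls of radius $\delta^{2\eta}\ell$.

At a bottom of type (I) we have $|\dff(U+V)|=|\dff W_v|\le\kappa$. By uniform convexity, all such points lie in one ball of radius $C\kappa$. So their number is at most
\begin{align*}
C\delta^{-4\eta}(\kappa/\ell)^2=C\delta^{-0.243-4\eta}.
\end{align*}

We cover the bottoms of type (II) by $Cs^{-2}$ balls of radius $s=\kappa^{1+2\eta}$, each centred at such a bottom $x_0$. By \eqref{eq:hess}, two critical points $x,y$ of $W_u$ in such a ball satisfy $|\dff^2W_u(x_0)(x-y)|\le\frac\kappa4|x-y|$. The projection of $x-y$ onto the two leading eigenvectors thus has length at most $\frac14|x-y|$. Hence the critical points in the ball lie on a Lipschitz graph over a line. The number of bottoms of type (II) is therefore at most
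\begin{align*}
Cs^{-2}\cdot\frac{s}{\delta^{2\eta}\ell}\le C\delta^{-0.2465-3\eta}.
\end{align*}

\step{Type (III)}
Now let $\ell=\delta^{0.124}$, and let $B$ be the ball of radius $\ell$ about a bottom $x_0$ of type (III). We show that the concentric ball of radius $\delta^{3\eta}\ell$ contains at most $C$ bottoms of droplets of $u$.

Two eigenvalues of $\dff^2W_u(x_0)$ have modulus below $\kappa$. By \eqref{eq:dir}, the third is some $\lambda\ge\lambda_0/2$. Let $\nu$ be a corresponding unit eigenvector. By \eqref{eq:hess},
\begin{align*}
f(x)=W_u(x_0)+\tfrac\lambda2((x-x_0)\cdot\nu)^2
\end{align*}
approximates $W_u$ on $B$ with error $\omega'=C\kappa\ell^2$, and we may take $Z_f=\{x_0\}$. A critical point $x\in B$ of $W_u$ has $|(x-x_0)\cdot\nu|\le C\kappa\ell$, so $f(x)\le W_u(x_0)+\omega'$. If $u(x_0)\ge2\omega'$, all these critical points lie in the connected set $\Omega_{x_0}$, on which $2u\ge\omega'-\tau>\delta$. Then $B$ contains only one bottom of a droplet of $u$, and we are done. Otherwise $u<4\omega'$ on $B$ by \eqref{eq:dec}, and Lemma \ref{lem:thin}(b) gives
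\begin{align}\label{eq:usmall}
\G\ast(u\one_B)\le C\kappa^{3/2}\ell^4 .
\end{align}

We turn to $v$. Let $P$ be the quadratic Taylor polynomial of $W_v$ at $x_0$, and let $g=|\dff P(x_0)|>\kappa$. We have $\ell/g\le\delta^{0.0615}$. So after rescaling $B$ to the unit ball and normalizing, $P$ is $C^2$-close to an affine function of slope one. Hence $P$ has exactly one local minimizer $z$ on $B$, and its sublevel sets are connected. With $p=\mu(z)-P$, \eqref{eq:dec} yields
\begin{align}\label{eq:vform}
2v=p_++O(\ell^{3-\eta})\qquad\text{on }B.
\end{align}

We claim that there is a bounded semialgebraic function $\phi\in C^2(B)$ of bounded complexity with $\Delta\phi=p_++O(\ell^3)$. If $p$ has no zero in $B$, a polynomial will do. Otherwise $|p|\le Cg\ell$ on $B$, and we set $\phi=\sum_{j=3}^8a_jp_+^j$. One has
\begin{align*}
\Delta(a_jp_+^j)=j(j-1)|\dff p|^2a_jp_+^{j-2}+j(2\dff a_j\cdot\dff p+a_j\Delta p)p_+^{j-1}+(\Delta a_j)p_+^j .
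\end{align*}
Take $a_3=1/(6|\dff p|^2)$, and determine $a_4,\dots,a_8$ successively so that the coefficients of $p_+^2,\dots,p_+^6$ cancel. The $a_j$ are rational functions, and by induction $|\dff^ia_j|\le C_ig^{4-2j-i}$ on $B$. The remaining terms are bounded by $Cg^2(\ell/g)^7\le C\ell^3$, which proves the claim.

Since $\Delta\psi=v-u$, it follows from \eqref{eq:usmall} and \eqref{eq:vform} that $\psi-\frac12\phi$ is a bounded harmonic function on $B$, up to an error $C(\kappa^{3/2}\ell^4+\ell^{5-\eta})$. We replace this harmonic function, $U$ and $V$ by Taylor polynomials. On the concentric ball of radius $\delta^\eta\ell$, both $W_u$ and $W_v$ are then within
\begin{align*}
\omega=C\kappa^{3/2}\ell^4=C\delta^{0.58975}
\end{align*}
of continuous semialgebraic functions of bounded complexity. We have $\ell^5=\delta^{0.62}$ and $\frac32\cdot0.58975+0.124>1$. So \eqref{eq:local} holds for small $\eta$, and the local bound applies.

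It follows that there are at most $C(\delta^{3\eta}\ell)^{-2}=C\delta^{-0.248-6\eta}$ bottoms of type (III). For small $\eta$, the proposition holds with $\theta=0.249$.
\end{proof}

\section{Auxiliary entropies and dissipation}\label{sec:aux}
An \emph{interval} is now a finite set $J=[i,j]$ of consecutive positive integers. We put
\begin{align*}
e(J)=\sum_{n\in J}e_n,\qquad\osc(J)=\max_{k,l\in J}\|\rho_k-\rho_l\|_{6/5}.
\end{align*}
All oscillations are bounded by a constant $r_{\max}$. Let $N_J(r)$ be the largest number of subintervals of $J$ that have oscillation at least $r$ and pairwise share at most an endpoint. The central quantity is
\begin{align*}
\A(J):=e(J)+\sum_{r\text{ dyadic}}r^2N_J(r).
\end{align*}
It is finite because $N_J(r)\le\#J$, and it satisfies $\osc(J)^2\le4\A(J)$. It is also superadditive on disjoint intervals. A family of intervals in which each index occurs at most $m$ times splits into $m$ families of disjoint intervals. For such a family of subintervals $J'$ of $J$ we therefore have
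\begin{align}\label{eq:super}
\sum_{J'}\A(J')\le m\A(J).
\end{align}

\begin{proposition}[Approximate entropy balance]\label{prop:sew}
Let $F$ be $1$-Lipschitz and let $k,l\in J$. Let either $f(x,s)=F(s)$ or $f(x,s)=F(\mu_k(x)-s)$. Then
\begin{align*}
\bigg|\int\!\int_{\rho_k}^{\rho_l}f(x,2s+W_k)\dd s\dd x+\int_{t_k}^{t_l}\!\!\int\rho\,\dff\mu\cdot\dff[f(x,\mu)]\dd x\dd t\bigg|\le C\A(J).
\end{align*}
\end{proposition}

\begin{proof}
Keep $f$ fixed, and put $Y(a,b)=\int\int_{\rho_a}^{\rho_b}f(x,2s+W_a)\dd s\dd x$. By \eqref{eq:K}, any three indices satisfy
\begin{align}\label{eq:defect}
\begin{split}
|Y(a,c)-Y(a,b)-Y(b,c)|&\le\int|W_b-W_a||\rho_c-\rho_b|\\&\le C\|\rho_b-\rho_a\|_{6/5}\|\rho_c-\rho_b\|_{6/5}.
\end{split}
\end{align}
In particular $|Y(k,l)+Y(l,k)|\le C\A(J)$, so we may assume $k<l$.

On $[t_n,t_{n+1}]$ consider the entropy $\Psi(t)=\int\int_{\rho_n}^{\rho(t)}f(x,2s+W(t))\dd s\dd x$. The chain rule gives
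\begin{align*}
\Big|\dot\Psi+\int\rho\,\dff\mu\cdot\dff[f(x,\mu)]\Big|\le\int|\rho-\rho_n||\partial_tW|\le C\sqrt{e_n\dsp},
\end{align*}
by Lemma \ref{lem:step} and \eqref{eq:dsp}. Moreover $\Psi(t_n)=0$ and $|\Psi(t_{n+1})-Y(n,n+1)|\le Ce_n$. So the claim holds with $\sum_{n=k}^{l-1}Y(n,n+1)$ in place of $Y(k,l)$.

To compare the two, we remove the interior points of $[k,l]$ one at a time, as in \cite{young}. Let $\xi_j=\sup\{r>0:N_J(r)\ge j\}$, with $\sup\emptyset=0$. If the current partition has $m\ge2$ intervals, we can form $\lfloor m/2\rfloor$ separate pairs of adjacent ones. The union of one of these pairs has oscillation at most $\xi_{\lfloor m/2\rfloor}$. By \eqref{eq:defect}, removing its middle point changes the sum by at most $C\xi_{\lfloor m/2\rfloor}^2$. The total error is at most $C\sum_j\xi_j^2\le4C\sum_rr^2N_J(r)$.
\end{proof}

For $f=F(s)$, the space-time integral is bounded by $e(J)$. Thus every Lipschitz function $F$ satisfies
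\begin{align}\label{eq:cons}
\bigg|\int\!\int_{\rho_k}^{\rho_l}F(2s+W_k)\dd s\dd x\bigg|\le C\operatorname{Lip}(F)\A(J)\qquad\text{for all }k,l\in J.
\end{align}

In the rest of this section we fix $J=[i,j]$ and put
\begin{align*}
R=\sqrt{\A(J)}+\sup_{t,t'\in[t_i,t_j]}\|W(t)-W(t')\|_\infty .
\end{align*}
We may assume $R>0$. Let $\bar n$ minimize $\dsp_n$ over $J$, and write $\bar\rho=\rho_{\bar n}$ and $\bar\dsp=\dsp_{\bar n}$. Then $\#J\cdot\bar\dsp\le R^2$.

\begin{lemma}[One-sided estimate]\label{lem:trap}
For all $l\in J$,
\begin{align*}
\|(\rho_l-\bar\rho)_-\|_2\le CR,\qquad\|\rho_l-\bar\rho\|_2\le CR\log(1+\#J).
\end{align*}
\end{lemma}

\begin{proof}
Let $k,l\in J$, and apply Proposition \ref{prop:sew} with $f(x,s)=(\mu_k(x)-s-R)_+$. Wherever $f(x,\mu)>0$ we have $\rho\le\rho_k$. This comparison of the mobilities gives
\begin{align*}
\Big|\int\rho\,\dff\mu\cdot\dff[f(x,\mu)]\Big|\le\dsp+\sqrt{\dsp\,\dsp_k}.
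\end{align*}
The first integral in the proposition equals $-\frac14\int(2\rho_k-2\rho_l-R)_+^2$. Hence
\begin{align}\label{eq:trap}
\|(\rho_l-\rho_k)_-\|_2^2\le C(R^2+|k-l|\dsp_k).
\end{align}
Taking $k=\bar n$ proves the first claim.

For the second, choose intervals $\{l\}=J_0\subset\dots\subset J_m=J$ with $\#J_{a+1}\le2\#J_a$ and $m\le C\log(1+\#J)$. Let $l_a$ minimize $\dsp_n$ over $J_a$, with $l_m=\bar n$. Then $\#J_a\cdot\dsp_{l_a}\le R^2$. Applying \eqref{eq:trap} to $l_a$ and $l_{a+1}$ in both orders gives $\|\rho_{l_a}-\rho_{l_{a+1}}\|_2\le CR$. We sum over $a$.
\end{proof}

The next lemma controls gains of mass on long intervals as well.

\begin{lemma}[Gains of mass]\label{lem:gain}
Let $l\in J$ and $\delta,h>0$. Let $S\subset\R$ be nonempty and put $F=\dist(\cdot,S)\wedge h$. Assume either that $k=\bar n$, or that $k=l$ and $h\le\delta$. Then
\begin{align*}
\int_{\{\rho_l>\bar\rho\}}\int_{\bar\rho}^{\rho_l}F(2s+W_k)\dd s\dd x\le C\Big(R^2+\sqrt\delta\,h^2+\frac h\delta\bar\dsp+\int_{\{\rho_k>\delta\}}F(\mu_k)^2\Big).
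\end{align*}
\end{lemma}

\begin{proof}
Let $w=(\rho_l-\bar\rho)_-$, so that $\|w\|_2\le CR$. By \eqref{eq:cons}, the left-hand side is at most
\begin{align*}
CR^2+\int\big(h\wedge(F(\mu_k)+2w)\big)\,w .
\end{align*}
On $\{\rho_k>\delta\}$ the integrand is at most $F(\mu_k)^2+3w^2$. On $\{w>h\}$ it is at most $w^2$. On the remaining set we have $\bar\rho\le2\delta$ and $w\le\bar\rho\wedge h$, and we use Lemma \ref{lem:thin}(a).
\end{proof}

\begin{proposition}[Two-sided estimate]\label{prop:Lq}
One has $R\le C\sqrt{\A(J)}$, and
\begin{align*}
\|\rho_k-\rho_l\|_{3/2}\le C\sqrt{\A(J)}\qquad\text{for all }k,l\in J.
\end{align*}
\end{proposition}

\begin{proof}
Let $\sigma=\rho_l-\bar\rho$. We claim that
\begin{align}\label{eq:tail}
\int\big(|\sigma|-CR\delta^{-\theta-1/4}\big)_+\le CR\delta^{1/4}\qquad\text{for all }\delta\in(0,1].
\end{align}
If $\#J\le\delta^{-A}$, this follows from Chebyshev's inequality and the second estimate of Lemma \ref{lem:trap}, since $\delta^\theta\log^2(2/\delta)\le C$.

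Now let $\#J>\delta^{-A}$, so that $\bar\dsp\le\delta^AR^2$. The first estimate of Lemma \ref{lem:trap} takes care of $\sigma_-$. For $\sigma_+$ put $h=R\delta^{-1/4}$. We may assume $h\le C$, because $\sigma$ is bounded. Apply Lemma \ref{lem:gain} with $k=\bar n$ and with the set $S=S_\delta$ that Proposition \ref{prop:levels} provides at time $t_{\bar n}$. The right-hand side is at most $CR^2$. For fixed $x$, we have $F(2s+W_k)=h$ for all $s$ outside a set of measure at most $h\,\#S$. Therefore
\begin{align*}
h\int(\sigma-h\,\#S)_+\le CR^2,
\end{align*}
which proves \eqref{eq:tail}.

By \eqref{eq:tail}, $\|\sigma\|_q\le C_qR$ for every $q<1+1/(1+4\theta)$. Since $\theta<1/4$, we may take $q>3/2$. Choose $q_1\in(\frac32,q)$ and interpolate $L^{q_1}$ between $L^{6/5}$ and $L^q$. By \eqref{eq:K} and Lemma \ref{lem:step}, we obtain for some $\zeta\in(0,1)$
\begin{align*}
R\le C\sqrt{\A(J)}+C\max_{l\in J}\|\rho_l-\bar\rho\|_{q_1}\le C\sqrt{\A(J)}+C\A(J)^{\zeta/2}R^{1-\zeta}.
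\end{align*}
Both assertions follow.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}
We first improve Proposition \ref{prop:Lq} by a small factor at most amplitudes. Summation over the amplitudes then bounds $\A$ by the dissipation.

\subsection{Regular indices}
\begin{definition}[Regular index]
Let $0<\beta\le\frac12$ and $r>0$. An index $n$ is \emph{$(\beta,r)$-regular} if $r\le\beta^4$ and there is a set $H_n\subset\{\rho_n>\beta^2\}$ with $|\{\rho_n>\beta^2\}\setminus H_n|\le\beta$ such that
\begin{align*}
|\mu_n(x)-\mu_n(y)|\notin(\beta r,\,r/\beta^2)\qquad\text{for all }x,y\in H_n .
\end{align*}
\end{definition}

Thus $H_n$ splits into finitely many \emph{clusters}. On each cluster $\mu_n$ oscillates by at most $\beta r$, and its values on different clusters differ by at least $r/\beta^2$. Regularity persists when $\beta$ is increased.

\begin{lemma}[Irregular amplitudes are rare]\label{lem:rare}
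For each $n$ and $\beta$, there are at most $C\beta^{-1/3}$ dyadic numbers $r\in[\sqrt{e_n},r_{\max}]$ for which $n$ is not $(\beta,r)$-regular.
\end{lemma}

\begin{proof}
After discarding $C\log(1/\beta)$ values of $r$, we may assume $r\le\beta^4$ and $e_n\le c\beta^{2A+3}r^2$ with a small constant $c$. For dyadic $\delta\in[\beta^2/2,1)$ let $X_\delta=\{\delta\le\rho_n<2\delta\}$, and let $X_1=\{\rho_n\ge1\}$. Lemma \ref{lem:thin}(a) gives $|X_\delta|\le C\sqrt\delta$. For $x\in X_\delta$, let $\hat\mu(x)$ be a point of $S_\delta$ nearest to $\mu_n(x)$. By Proposition \ref{prop:levels}, we have $|\mu_n-\hat\mu|\le\beta r/4$ on $\{\rho_n>\beta^2\}$, outside a set of measure at most $\beta/2$.

Let $\nu$ be the image under $\hat\mu$ of Lebesgue measure on $\{\rho_n>\beta^2\}$. It does not depend on $r$, and it consists of atoms $b$ with masses $\nu_b$. By subadditivity and H\"older's inequality,
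\begin{align*}
\sum_b\nu_b^\vartheta\le C\sum_\delta\delta^{\vartheta/2-\theta(1-\vartheta)}\le C
\end{align*}
for all $\vartheta$ near $\frac13$, because $\theta<\frac14$. So we can fix $\vartheta<\frac13$ with $\sum_b\nu_b^\vartheta\log(C/\nu_b)\le C$.

Call an atom $b$ \emph{crowded} at amplitude $r$ if
\begin{align*}
\nu\big([b-4r/\beta^2,b+4r/\beta^2]\big)\ge2\nu\big([b-\beta r/4,b+\beta r/4]\big).
\end{align*}
The mass of an interval about $b$ can double at most $\log_2(C/\nu_b)$ times. Hence $b$ is crowded for at most $C\log(1/\beta)\log(C/\nu_b)$ dyadic $r$. If $m(r)$ is the total mass of the crowded atoms, it follows that $\sum_rm(r)^\vartheta\le C\log(1/\beta)$. So $m(r)\le\beta/2$ for all but $C\beta^{-\vartheta}\log(1/\beta)\le C\beta^{-1/3}$ values of $r$.

Suppose that two atoms have distance in $(\beta r/2,2r/\beta^2]$. Then their small intervals are disjoint and are contained in both large intervals, so one of the two atoms is crowded. Hence, if $m(r)\le\beta/2$, the index $n$ is regular: take for $H_n$ the part of $\{\rho_n>\beta^2\}$ where $|\mu_n-\hat\mu|\le\beta r/4$ and $\hat\mu$ is not crowded.
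\end{proof}

\begin{proposition}[Increments between regular indices]\label{prop:two}
There is $\beta_*>0$ with the following property. If $\beta\le\beta_*$, if $J=[i,j]$ has $\osc(J)\le2r$, and if $i$ and $j$ are $(\beta,r)$-regular, then
\begin{align*}
\|\rho_j-\rho_i\|_{6/5}\le C\beta^{1/4}\big(r+\sqrt{\A(J)}\big).
\end{align*}
\end{proposition}

\begin{proof}
The claim is obvious if $\A(J)\ge r^2/\beta$, so assume the contrary. Put
\begin{align*}
\sigma=\rho_j-\rho_i,\qquad R'=r+\sqrt{\A(J)},\qquad h=R'/\sqrt\beta,\qquad\delta=\beta^2 .
\end{align*}
Then $h\le2r/\beta\le\delta$, and $R\le CR'$ by Proposition \ref{prop:Lq}.

\step{The exceptional set}
Let $H=H_i\cap H_j\cap\{|\sigma|\le h\}$. We show that
\begin{align}\label{eq:exc}
\int_{X\setminus H}|\sigma|\le C\sqrt\beta R'.
\end{align}
Let $l\in\{i,j\}$. Let $S$ contain one value of $\mu_l$ from each cluster of $H_l$, with $S=\{0\}$ if $H_l$ is empty. For $k=l$, the right-hand side in Lemma \ref{lem:gain} is at most $CR'^2$. The points of $S$ are at least $h$ apart, so the integral of $F$ over any interval of length $L$ is at least $cL(L\wedge h)$. Together with Lemma \ref{lem:trap}, this gives
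\begin{align*}
\int|\rho_l-\bar\rho|\,\big(|\rho_l-\bar\rho|\wedge h\big)\le CR'^2\qquad\text{for }l\in\{i,j\}.
\end{align*}
Consequently $\int_{\{|\sigma|>h\}}|\sigma|\le CR'^2/h=C\sqrt\beta R'$.

On the rest of $X\setminus H$ we have $|\sigma|\le h$. The part where $\rho_i>\delta$ and $\rho_j>\delta$ has measure at most $2\beta$, and contributes at most $2\beta h$. Elsewhere $\rho_i,\rho_j\le2\delta$ and $|\sigma|\le\rho_i\wedge h+\rho_j\wedge h$. By Lemma \ref{lem:thin}(a), this part contributes at most $C(\beta h+R'^2/\delta)$. Since $\delta\ge h$, \eqref{eq:exc} follows.

\step{Positivity of the interaction}
Let $\xi=\mu_j-\mu_i=2\sigma+K\sigma$. Put $L=2\|K\sigma\|_\infty+2R'\le CR'$, and let $T$ be the truncation to $[-L,L]$. On $H$ we have $|\xi|\le Cr/\beta$. If $x,y\in H$ belong to the same cluster of $H_i$, then $|\mu_j(x)-\mu_j(y)|\le Cr/\beta<r/\beta^2$ for small $\beta_*$. So they belong to the same cluster of $H_j$ too, and $|\xi(x)-\xi(y)|\le2\beta r$.

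For each cluster of $H_i$ that meets $H$, choose a point $x_0$ of the intersection, and set $F=T(\xi(x_0))$ on the $3h$-neighbourhood of $\mu_i(x_0)$. Interpolate linearly and extend by constants; put $F=0$ if $H$ is empty. Then $|F|\le L$ and $\operatorname{Lip}(F)\le CL\beta^2/r\le C\beta$. For $x\in H$ and $s$ between $\rho_i(x)$ and $\rho_j(x)$, we have $|F(2s+W_i(x))-T(\xi(x))|\le2\beta r$. So \eqref{eq:cons} and \eqref{eq:exc} give
\begin{align*}
\int T(\xi)\sigma\le C\beta\A(J)+2\beta r\|\sigma\|_1+2L\int_{X\setminus H}|\sigma|\le C\sqrt\beta R'^2 .
\end{align*}
Since $|K\sigma|\le L/2$, we have pointwise $(T(\xi)-K\sigma)\sigma\ge|\sigma|(|\sigma|\wedge R')$. As $\int\sigma K\sigma\ge0$, we conclude that
\begin{align*}
\int|\sigma|(|\sigma|\wedge R')\le C\sqrt\beta R'^2 .
\end{align*}
Write $\sigma'=\sigma\one_{\{|\sigma|>R'\}}$. Then $\|\sigma-\sigma'\|_2^2\le C\sqrt\beta R'^2$ and $\|\sigma'\|_1\le C\sqrt\beta R'$. By Proposition \ref{prop:Lq},
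\[
\|\sigma'\|_{6/5}^2\le\|\sigma'\|_1\|\sigma'\|_{3/2}\le C\sqrt\beta R'^2.\qedhere
\]
\end{proof}

\subsection{Control of the oscillation by the dissipation}
\begin{proposition}[Main estimate]\label{prop:main}
There is $C>0$ such that $\A(I)\le Ce(I)$ for every interval $I$.
\end{proposition}

\begin{proof}
For each dyadic $r$, choose $N_I(r)$ subintervals as in the definition of $N_I(r)$, and shrink each of them to a minimal interval with oscillation at least $r$. We call these the \emph{$r$-steps}. By minimality, an $r$-step $J=[i,j]$ satisfies $\|\rho_j-\rho_i\|_{6/5}\ge r$. For each $r$, an index lies in at most two $r$-steps. We have to bound the sum of $r^2$ over all steps.

We will choose constants $\beta_0,M,M',c_0$ in this order, independently of $I$. An $r$-step is called \emph{dissipative} if it contains an index $n$ with $e_n>c_0r^2$. A step that is not dissipative is called \emph{regular} if all its indices are $(\beta_0,r)$-regular, and \emph{irregular} otherwise. By Lemma \ref{lem:step} and minimality, if $c_0$ is small, every non-dissipative $r$-step $J$ satisfies
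\begin{align}\label{eq:small}
e_n\le r^2\ \text{ and }\ \|\rho_{n+1}-\rho_n\|_{6/5}\le r/M'\quad\text{for }n\in J,\qquad\osc(J)\le2r .
\end{align}

\step{Dissipative steps}
They contribute at most
\begin{align*}
2\sum_{n\in I}\ \sum_{r^2<e_n/c_0}r^2\le Ce(I)/c_0 .
\end{align*}

\step{Regular steps}
Let $J=[i,j]$ be a regular $r$-step, and put $\beta_k=2^{-k}\beta_0$. Let $i_k$ and $j_k$ be the first and the last $(\beta_k,r)$-regular index of $J$. They exist for $0\le k\le k_*$, where $k_*$ is finite because regularity requires $r\le\beta_k^4$. Note that $i_0=i$ and $j_0=j$.

For $k<k_*$, the \emph{pieces of generation $k$} are $[i_k,i_{k+1}]$ and $[j_{k+1},j_k]$. The piece of generation $k_*$ is $[i_{k_*},j_{k_*}]$. Pieces with only one index are dropped. The endpoints of a piece $J'$ of generation $k$ are $(\beta_k,r)$-regular. So Proposition \ref{prop:two} gives
\begin{align*}
r\le\|\rho_j-\rho_i\|_{6/5}\le C\sum_k\beta_k^{1/4}\sum_{J'\text{ of generation }k}\big(r+\sqrt{\A(J')}\big).
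\end{align*}
For small $\beta_0$, the terms containing $r$ are absorbed on the left. By the Cauchy-Schwarz inequality,
\begin{align}\label{eq:pieces}
r^2\le C\sum_k\beta_k^{2/5}\sum_{J'\text{ of generation }k}\A(J').
\end{align}

Each index of a piece of generation $k$ is equal or adjacent to an index of $J$ that is not $(\beta_{k+1},r)$-regular. Now take together the pieces of generation $k$ of all regular steps, for all $r$. By Lemma \ref{lem:rare} and \eqref{eq:small}, an index belongs to at most $C\beta_k^{-1/3}$ of them. By \eqref{eq:super} and \eqref{eq:pieces}, the regular steps therefore contribute at most
\begin{align*}
C\sum_k\beta_k^{2/5-1/3}\A(I)\le C\beta_0^{1/15}\A(I).
\end{align*}
Here $C$ does not depend on $\beta_0,M,M',c_0$. We fix $\beta_0\le\beta_*$ so that this is at most $\frac12\A(I)$.

\step{A finite family of observables}
Partition $X$ into congruent cubes $Q$ on which $W$ oscillates by at most $\beta_0^2/2$ at all times. Denote the mean over $Q$ by $\langle\cdot\rangle_Q$, and put
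\begin{align*}
\mu_n^Q=\max\big(\mu_n,\langle W_n\rangle_Q+\beta_0^2\big)\ \text{ on }Q,\qquad c_Q(n)=\langle\mu_n^Q\rangle_Q .
\end{align*}
Then $\mu_n^Q=\mu_n$ where $\rho_n>\beta_0^2$, and $\dff\mu_n^Q=0$ where $\rho_n<\beta_0^2/4$. By Poincar\'e's inequality,
\begin{align}\label{eq:obs}
\sum_Q\int_Q|\mu_n^Q-c_Q(n)|^2\le C(\beta_0)e_n .
\end{align}
Let $\mathcal Y$ be the finite family consisting of the constant function $1$ and all functions $n\mapsto c_Q(n)-c_{Q'}(n)$. Each $y\in\mathcal Y$ satisfies $|y(k)-y(l)|\le C(\beta_0)\|\rho_k-\rho_l\|_{6/5}$.

Let $n$ be an index of an irregular $r$-step that is not $(\beta_0,r)$-regular. We claim that, for a suitable $M=M(\beta_0)$,
\begin{align}\label{eq:y}
r/M\le|y(n)|\le Mr\qquad\text{for some }y\in\mathcal Y .
\end{align}
If $r>\beta_0^4$, take $y=1$. Otherwise consider the part of $\{\rho_n>\beta_0^2\}$ on which $|\mu_n^Q-c_Q(n)|\le\beta_0r/4$. For small $c_0$, \eqref{eq:obs} shows that it omits a set of measure at most $\beta_0$. Since $n$ is not regular, it contains two points at which $\mu_n$ differs by a number in $(\beta_0r,r/\beta_0^2)$. Their cubes yield \eqref{eq:y}.

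\step{Irregular steps and induction}
We say that $y\in\mathcal Y$ is \emph{resolved} on an interval $J$ if $\min_J|y|>M\osc(J)$. It is then resolved on all subintervals of $J$ as well. The function $y$ in \eqref{eq:y} is not resolved on $I$, because $r\le\osc(I)$.

Let $J$ be an irregular $r$-step, with $n$ and $y$ as in \eqref{eq:y}. Enlarge $\{n\}$ inside $J$ one index at a time. By \eqref{eq:small}, we reach an interval $J^*\subset J$ with $r/M'\le\osc(J^*)\le2r/M'$. If $M'$ is large in terms of $M$ and $\beta_0$, then
\begin{align*}
M\osc(J^*)<r/(2M)\le|y|\le2Mr\qquad\text{on }J^* .
\end{align*}
This has two consequences. First, $y$ is resolved on $J^*$, so $J^*$ has fewer unresolved observables than $I$. Second, $r$ is comparable to $|y(l)|$ for each $l\in J^*$. Since $\mathcal Y$ is finite, an index belongs to a bounded number of the intervals $J^*$, for all $r$ together.

We now show by induction on $m$ that $\A(I)\le C_me(I)$ whenever at most $m$ observables are unresolved on $I$. If $m=0$, there are no irregular steps, and we put $C_{-1}=0$. If $m\ge1$, then $r^2\le4M'^2\A(J^*)\le4M'^2C_{m-1}e(J^*)$ for each irregular step. So the irregular steps contribute at most $CC_{m-1}e(I)$. In either case,
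\begin{align*}
\A(I)\le C(1+C_{m-1})e(I)+\tfrac12\A(I).
\end{align*}
Since $\A(I)$ is finite, the induction closes. The case $m=\#\mathcal Y$ is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The energy is nonincreasing and bounded below. Let $\ent_\infty$ be its limit. By Propositions \ref{prop:Lq} and \ref{prop:main} and by \eqref{eq:dsp}, we have for $i\le j$
\begin{align*}
\|\rho_j-\rho_i\|_{3/2}^2\le Ce([i,j])\le C\int_i^\infty\dsp\dd t=C\big(\ent(\rho(i))-\ent_\infty\big).
\end{align*}
So $\rho_n$ converges in $L^{3/2}$ to some $\rho_\infty=(u_\infty,v_\infty)$. If $t\in[t_i,t_{i+1}]$, then $i\ge t-2$, and Lemma \ref{lem:step} gives
\begin{align*}
\|\rho(t)-\rho_\infty\|_{3/2}^2\le C\big(\ent(\rho(t-2))-\ent_\infty\big)\qquad\text{for }t\ge3.
\end{align*}
By Proposition \ref{prop:reg}, the convergence is uniform and also holds in the Wasserstein distance. In particular $\ent_\infty=\ent(\rho_\infty)$, which proves \eqref{eq:main}. Finally, the flux $\dff(\rho_n^2)+\rho_n\dff W_n$ has $L^2$ norm at most $C\sqrt{\dsp_n}$, which tends to zero. Passing to the limit in the sense of distributions shows that $\rho_\infty$ is a steady state.
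\end{proof}

\begin{thebibliography}{99}

\bibitem{alikakos} N.~D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, \emph{Comm. Partial Differential Equations}, \textbf{4} (1979), 827--868.

\bibitem{ags} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd edition, Birkh\"auser, Basel, 2008.

\bibitem{amt} A.~Arnold, P.~Markowich and G.~Toscani, On large time asymptotics for drift-diffusion-Poisson systems, \emph{Transport Theory Statist. Phys.}, \textbf{29} (2000), 571--581.

\bibitem{bh} M.~Bertsch and D.~Hilhorst, A density dependent diffusion equation in population dynamics: stabilization to equilibrium, \emph{SIAM J. Math. Anal.}, \textbf{17} (1986), 863--883.

\bibitem{bd} P.~Biler and J.~Dolbeault, Long time behavior of solutions of Nernst-Planck and Debye-H\"uckel drift-diffusion systems, \emph{Ann. Henri Poincar\'e}, \textbf{1} (2000), 461--472.

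\bibitem{bdm} P.~Biler, J.~Dolbeault and P.~A. Markowich, Large time asymptotics of nonlinear drift-diffusion systems with Poisson coupling, \emph{Transport Theory Statist. Phys.}, \textbf{30} (2001), 521--536.

\bibitem{cg} J.~A. Carrillo and R.~S. Gvalani, Phase transitions for nonlinear nonlocal aggregation-diffusion equations, \emph{Comm. Math. Phys.}, \textbf{382} (2021), 485--545.

\bibitem{cm} R.~Cluckers and D.~J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, \emph{Duke Math. J.}, \textbf{156} (2011), 311--348.

\bibitem{dw} M.~Di~Francesco and M.~Wunsch, Large time behavior in Wasserstein spaces and relative entropy for bipolar drift-diffusion-Poisson models, \emph{Monatsh. Math.}, \textbf{154} (2008), 39--50.

\bibitem{vdd} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, Cambridge, 1998.

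\bibitem{dmm} L.~van den Dries, A.~Macintyre and D.~Marker, The elementary theory of restricted analytic fields with exponentiation, \emph{Ann. of Math.}, \textbf{140} (1994), 183--205.

\bibitem{hz} S.~Hwang and Y.~P. Zhang, Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts, \emph{Nonlinear Anal.}, \textbf{211} (2021), 112413. arXiv:1906.04961.

\bibitem{kmx} D.~Kinderlehrer, L.~Monsaingeon and X.~Xu, A Wasserstein gradient flow approach to Poisson-Nernst-Planck equations, \emph{ESAIM Control Optim. Calc. Var.}, \textbf{23} (2017), 137--164. arXiv:1501.04437.

\bibitem{kkm} B.~Kirchheim, E.~Kopeck\'a and S.~M\"uller, Do projections stay close together?, \emph{J. Math. Anal. Appl.}, \textbf{350} (2009), 859--871.

\bibitem{simon} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.}, \textbf{118} (1983), 525--571.

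\bibitem{yomdin} Y.~Yomdin, The geometry of critical and near-critical values of differentiable mappings, \emph{Math. Ann.}, \textbf{264} (1983), 495--515.

\bibitem{young} L.~C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.}, \textbf{67} (1936), 251--282.

\bibitem{zinsl} J.~Zinsl, Exponential convergence to equilibrium in a Poisson-Nernst-Planck-type system with nonlinear diffusion, \emph{Discrete Contin. Dyn. Syst.}, \textbf{36} (2016), 2915--2930. arXiv:1503.04029.

\end{thebibliography}
\end{document}
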